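\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem{fact}{Fact}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\C}{\textup{C}}
\newcommand{\N}{\textup{N}}
\newcommand{\GEN}[1]{\left\langle #1 \right\rangle}
\newcommand{\cut}{\textsf{cut}}

\title{The primes 5 and 7 in finite solvable cut groups}
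\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite solvable \cut{} group of order divisible by $7$ has a normal Sylow $5$-subgroup. This answers an embedding question of Chahal and Maheshwary, and it determines which groups $X$ with $O_5(X)$ elementary abelian are subgroups of solvable \cut{} groups. We also answer B\"achle's question on the exponents of $O_5(G)$ and $O_7(G)$.
\end{abstract}

\maketitle

A finite group $G$ is \cut{} if its integral group ring has only trivial central units. Equivalently, each generator of a cyclic subgroup $\GEN{g}$ is conjugate to $g$ or to $g^{-1}$; equivalently again, each irreducible character of $G$ has its values in an imaginary quadratic field \cite{RS,CM}. Rational groups are the first examples, and two theorems govern the solvable ones. Gow proved that they are $\{2,3,5\}$-groups \cite{Gow}, and Heged\H{u}s proved that their Sylow $5$-subgroups are normal and elementary abelian \cite{Heg}.

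Gow's theorem has a counterpart: solvable \cut{} groups are $\{2,3,5,7\}$-groups \cite{CD,Bac18}. The theorem of Heged\H{u}s does not carry over as it stands, because every $5$-group and every $7$-group embeds in a solvable \cut{} group, and the $5$-length and the $7$-length are unbounded \cite{BCJM,Bac19}. The following questions ask whether any restriction survives.

\begin{question}\label{Q1}
\cite[Question~2]{CM} Is every solvable $\{2,3,5,7\}$-group a subgroup of a solvable \cut{} group?
\end{question}

\begin{question}\label{Q2}
\cite[Question~3]{Bac19} If $G$ is a solvable \cut{} group and $p\in\{5,7\}$, does the exponent of $O_p(G)$ divide $p$?
\end{question}

The interplay of $5$ and $7$ is also the main difficulty in the study of the Gruenberg-Kegel graphs of these groups \cite{BKMdR}. Deb\'on, Garc\'ia-Lucas and del R\'io \cite{DGR} recently excluded two graphs with vertices $2,3,5,7$. A large part of their proof (Section~4, and Fact~1 of Section~5) deals with a group of order $5$ acting faithfully on a normal $7$-subgroup. Our main result shows that this configuration never occurs, whatever the graph.

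\begin{maintheorem}\label{A}
If $G$ is a finite solvable \cut{} group of order divisible by $7$, then $G$ has a normal Sylow $5$-subgroup.
\end{maintheorem}

So the answer to Question~\ref{Q1} is negative: neither $C_7\wr C_5$ nor $(C_2\wr C_5)\times C_7$ lies in a solvable \cut{} group. The \cut{} groups $S_7$ and $C_2\wr\AGL(1,5)$ show that one cannot omit solvability or the prime $7$. Nor can the two primes be exchanged: if $\MM$ is the rational Frobenius group $C_5^2\rtimes Q_8$, then $\MM\wr\AGL(1,7)$ is \cut. In fact, apart from the structure of $O_5$, Theorem~\ref{A} is the only obstruction to an embedding.

\begin{maintheorem}\label{B}
Let $X$ be a finite solvable group with $O_5(X)$ elementary abelian, possibly trivial. Then $X$ embeds in a finite solvable \cut{} group if and only if $X$ is a $\{2,3,5\}$-group or $X/O_5(X)$ is a $\{2,3,7\}$-group.
\end{maintheorem}

We do not know whether the Sylow $5$-subgroup in Theorem~\ref{A} must be elementary abelian. If it must, then the subgroups of solvable \cut{} groups are exactly the solvable $\{2,3,5\}$-groups and the solvable $\{2,3,5,7\}$-groups with a normal elementary abelian Sylow $5$-subgroup.

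The link between $7$ and $5$ is the prime $3$. Theorem~\ref{A} is the conjunction of the two parts of the next result.

\begin{maintheorem}\label{C}
Let $G$ be a finite solvable \cut{} group.
\begin{enumerate}
\item If $7$ divides $|G|$, then $G$ has a central chief factor of order $3$.
\item If $G$ has a central chief factor of order $3$, then $G$ has a normal Sylow $5$-subgroup.
\end{enumerate}
\end{maintheorem}

Finally, a direct computation answers Question~\ref{Q2} in the negative for both primes.

\begin{maintheorem}\label{D}
For $p\in\{5,7\}$ there is a solvable \cut{} group with normal Sylow $p$-subgroup $C_p\wr C_p$, which has exponent $p^2$.
\end{maintheorem}

The proof of Theorem~\ref{C}(1) starts in the usual way, from a module in which all vectors are eigenvectors and an inducing module with controlled character values \cite{Gow,FeS,Heg}. Such modules in characteristic $7$ are also studied in \cite{DT}, in connection with quadratic fields of values. We then return from the inducing module to the whole group by means of a Hall $3'$-subgroup. For Theorem~\ref{C}(2) we produce a cyclic quotient of order $4$, either of the group or of a suitable centralizer. The theorem of Heged\H{u}s is not used.

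Section~\ref{S1} fixes the notation. Section~\ref{S2} contains lemmas on solvable linear groups and Section~\ref{S3} contains lemmas on \cut{} groups. The two parts of Theorem~\ref{C} are proved in Sections~\ref{S4} and~\ref{S5}, and Theorems~\ref{B} and~\ref{D} in Section~\ref{S6}.

\section{Notation}\label{S1}

Groups are finite and act on the right. The stabilizer in $X$ of a vector $v$ is $X_v$. An element $x$ is \emph{real} in $X$ if it is conjugate to $x^{-1}$, and \emph{rational} in $X$ if it is conjugate to all generators of $\GEN{x}$. A \emph{central $3$-factor} of $X$ is a central chief factor $X_1/X_0$ of order $3$. Note that no element of $X_1\setminus X_0$ is real in $X$.

An elementary abelian $p$-group $A$ is regarded as an $\F_p$-space, with dual $A^*$. We write $W_N$ for restriction and $W^H$ for induction. A simple module is \emph{quasi-primitive} if its restriction to every normal subgroup is homogeneous.

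By a Galois automorphism we mean an automorphism of the field generated by all complex roots of unity. The one that squares the roots of $5$-power order and fixes those of order prime to $5$ is denoted $\sigma$. A group is \cut{} if and only if the only Galois conjugates of each irreducible character $\chi$ are $\chi$ and $\overline\chi$. Quotients of \cut{} groups are \cut.

\section{Technical results}\label{S2}

\begin{lemma}\label{Hall}
Let $X$ be a solvable group and $L$ a Hall $3'$-subgroup of $X$.
\begin{enumerate}
\item If a subgroup containing $L$ has a quotient of order $3$, then $X$ has a central $3$-factor.
\item If $X$ has a central $3$-factor, then it has one, $X_1/X_0$, such that $X_1\setminus X_0$ contains an element of order $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a theorem of P.~Hall, $\N_X(L)$ covers the central chief factors of $3$-power order and avoids the non-central ones \cite[Section~I.5]{DH}. In (1), the Frattini argument shows that $3$ divides $|\N_X(L)|$, so some such factor is central. In (2), take the lowest central $3$-factor of a chief series. A Sylow $3$-subgroup of $\N_X(L)\cap X_1$ then has order $3$ and is not contained in $X_0$.
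\end{proof}

We need three known results on linear groups.

\begin{proposition}\label{Structure}
\cite[Corollary~1.10]{MW}, \cite[Theorem~2.2]{Yang}
Let $W$ be a faithful quasi-primitive $\F_7\Gamma$-module, with $\Gamma$ solvable. Then $\Gamma$ has normal subgroups $U\le F\le A$ and $E$ such that:
\begin{enumerate}
\item $U=Z(F)$ is cyclic and spans a field $\F_q$ in $\End(W)$, and $A=\C_\Gamma(U)$;
\item $F=EU$ and $[F:U]=e^2$, where $E$ is a direct product of extra-special $p$-groups of exponent $p$ or $4$, for distinct primes $p$ dividing $|U|$;
\item $A/F$ acts faithfully and completely reducibly on $F/U$, and $e$ divides $\dim_{\F_q}W$.
\end{enumerate}
\end{proposition}

Holt and Yang listed the non-metacyclic quasi-primitive solvable linear groups with no regular orbit. We only use the following consequence of their list.

\begin{theorem}\label{HY}
\cite[Table~4.1]{HY} In Proposition~\ref{Structure}, if $e\ge 3$ and $\dim_{\F_7}W>6$, then $\Gamma$ has a regular orbit on $W$.
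\end{theorem}

\begin{theorem}\label{Base}
\cite{Dolfi,Vdovin} If a solvable group $\Gamma$ acts faithfully on a finite vector space of order coprime to $|\Gamma|$, then $\Gamma_u\cap\Gamma_{u'}=1$ for some vectors $u,u'$.
\end{theorem}

For an $\F_7$-space $W$, let $Z$ be the group of scalars $\{1,2,4\}$. We call a subgroup of $\GL(W)$ \emph{good} if it lies in a solvable subgroup $\Gamma\ge Z$ of $\GL(W)$ with the following property: for some $w\in W$ there is a subgroup $\Gamma_1$ of $3$-power index in $\Gamma$ with $\Gamma_w\le\Gamma_1$ and $Z\not\le\Gamma_1$. This holds if some $\Gamma_w$ is a $3'$-group, since we may then take a Hall $3'$-subgroup as $\Gamma_1$.

\begin{lemma}\label{Induced}
Let $H$ be solvable and let $V=W^H$, where $W$ is an $\F_7J$-module for some $J\le H$. Suppose that the image of $J$ in $\GL(W)$ is good, and that for every $v\in V$ there is $h\in H$ with $vh=2v$. Then $H$ has a central $3$-factor.
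\end{lemma}

\begin{proof}
Take $\Gamma$, $\Gamma_1$ and $w$ as in the definition. The sets $w\Gamma_1\gamma$, with $\gamma\in\Gamma$, partition the orbit $w\Gamma$ into blocks. The group $Z$ permutes these blocks freely. Every $3'$-subgroup of $\Gamma$ fixes a block, because it lies in a conjugate of $\Gamma_1$.

Write $V=\bigoplus_iWh_i$, and consider the vectors $\sum_iu_ih_i$ with all $u_i\in w\Gamma$. Call two of them equivalent if, for every $i$, their $i$-th coordinates lie in the same block. Then $H\times Z$ acts on the equivalence classes, and $Z$ acts freely. A Hall $3'$-subgroup $L$ of $H$ fixes a class $s$. Indeed, it suffices to take one summand $Wh_i$ from each $L$-orbit, choose in it a block fixed by the stabilizer of that summand in $L$, and translate these blocks by $L$.

The stabilizer of the set $sZ$ in $H$ contains $L$, and it acts on $sZ$ through a homomorphism to $Z$. This homomorphism is onto, because a vector of $s$ is doubled by some element of $H$. Now apply Lemma~\ref{Hall}(1).
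\end{proof}

\begin{lemma}\label{Primitive}
Let $W$ be an $\F_7$-space and let $Z\le\Gamma\le\GL(W)$, where $\Gamma$ is a quasi-primitive solvable $\{2,3,5\}$-group. Then $\Gamma$ is good, or the Brauer character of $W$ has value $\pm\sqrt2$ at some $2$-element.
\end{lemma}

\begin{proof}
Use the notation of Proposition~\ref{Structure} and put $d=\dim_{\F_7}W$. We begin with two estimates for subgroups of order $3$.

A subgroup of order $3$ outside $A$ is semilinear over $\F_q$, so $q=q_0^3$ and it fixes $|W|^{1/3}$ vectors. There are at most $|A|$ such subgroups. As $q_0^2+q_0+1$ is not divisible by $2$, $5$ or $9$, we have $|U|<3q_0$. Hence the proportion of vectors fixed by one of these subgroups is at most $3/7$ if $e=1$, and at most $72/343$ if $e=2$.

Next let $e\in\{2,4\}$ and let $g\in A\setminus U$ have order $3$. Then $[E/Z(E),g]$ is a non-zero non-degenerate quadratic space, so $g^{-1}g^y$ has order $4$ for some $y\in E$. Its square is $-1$, so $g$ and $g^y$ have no common non-zero fixed vector. Thus $g$ fixes at most $|W|^{1/2}$ vectors.

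\emph{Case $e\le2$.} If $e=1$, then $A=U$ acts without fixed points and the first estimate gives a vector whose stabilizer is a $3'$-group. If $e=2$, then $A$ has at most $12$ subgroups of order $3$ outside $U$. For $d\ge4$ we get the same conclusion, since $12/49+72/343<1$. For $d=2$, either $\Gamma$ is a $\{2,3\}$-group with a normal Sylow $2$-subgroup $T$, or $\Gamma/U\cong S_4$. In the first case take $\Gamma_1=T\Gamma_w$ for any $w\neq0$. In the second, a $2$-element of order $4$ modulo $U$ has eigenvalues $\alpha,\alpha^7$ with $\alpha$ of order $8$, and its character value is $\pm\sqrt2$.

If $e\ge3$, we may assume $d\le6$ by Theorem~\ref{HY}. Then $e\ne5$, because $5\mid q-1$ forces $q\ge7^4$. Two cases are left.

\emph{Case $e=d=4$.} If $E\cong2^{1+4}_+$, then $\Gamma$ preserves a non-degenerate quadratic form up to scalars. Take $w$ non-singular, and let $\Gamma_1$ consist of the elements that multiply the form by $\pm1$. If $E\cong2^{1+4}_-$, then $\Gamma/F$ is a solvable subgroup of $O_4^-(2)\cong S_5$ with $O_2(\Gamma/F)=1$, so it has at most one subgroup of order $3$. Hence $\Gamma$ has at most $3\cdot16$ subgroups of order $3$ other than $Z$. Together they fix at most $1+48\cdot48<7^4$ vectors.

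\emph{Case $e\in\{3,6\}$.} Let $E_3$ be the Sylow $3$-subgroup of $E$. Then $W=S\otimes N$, where $S$ is a simple $E_3$-module of dimension $3$ and $\dim N\le2$. Enlarging $\Gamma$, we may assume that it consists of all $a\otimes b$ with $a$ in the solvable group $\Gamma_S=\N_{\GL(S)}(E_3)$ and $b$ in a solvable subgroup of $\GL(N)$. Let $\iota\in\Gamma_S$ be an involution inverting $E_3/Z$. Its eigenspaces have dimensions $1$ and $2$; let $S_0$ be the one of dimension $\dim N$. By the Frattini argument for the normal subgroup $\GEN{-1,\iota}E_3$, the stabilizer of $S_0$ has $3$-power index in $\Gamma_S$. Therefore
\[\Gamma_1=\{a\otimes b\in\Gamma: S_0a=S_0,\ \det(a|_{S_0})\det(b)=\pm1\}\]
has $3$-power index in $\Gamma$. It does not contain $Z$, and it contains the stabilizer of any tensor of rank $\dim N$ in $S_0\otimes N$.
\end{proof}

We now prepare for the prime $5$. Let $r\in\{2,3,7\}$, let $J$ be a solvable group with a normal $5$-subgroup $P$, and let $W$ be an $\F_rJ$-module with $W_P$ homogeneous. Put $\overline P=P/\C_P(W)$ and suppose that $Z_0=Z(\overline P)$ has order $5$. As $r$ has order $4$ modulo $5$, the group $Z_0$ spans a field $F$ of order $r^4$ in $\End(W)$, and $J$ acts $F$-semilinearly.

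Call $j\in J$ \emph{odd} if it induces an automorphism of order $4$ on $Z_0$. Call $w\in W\setminus\{0\}$ \emph{even} if no odd element maps $w$ to $\pm w$. If $w$ is not even, then, inverting if necessary, we find $j\in J$ with
\begin{equation}\label{Frob}
wj=\pm w\qquad\text{and}\qquad (uw')j=u^r(w'j)\quad\text{for all }u\in F,\ w'\in W.
\end{equation}

\begin{lemma}\label{Nonabelian}
If $\overline P\ne Z_0$, then $W$ has an even vector.
\end{lemma}

\begin{proof}
Let $D=\Omega_1(Z_2(\overline P))$, a group of exponent $5$. As $\overline P$ is not cyclic, it has a normal subgroup $C_5\times C_5$, so $D>Z_0$.

Suppose that $Z(D)>Z_0$. Then $J$ permutes the eigenspaces of $Z(D)$ over $F$, and $P$ moves one of them. So there are non-zero vectors $e_1,e_2,e_3$ in one $P$-orbit and in three different eigenspaces. Let $c$ generate $F^\times$, put $w=e_1+e_2+ce_3$, and suppose that $j$ satisfies \eqref{Frob}. Then $e_ij=\alpha_ie_{\pi(i)}$ for a permutation $\pi$ and scalars $\alpha_i\in F^\times$. The vectors $e_ij$ lie in one $P$-orbit, so each $\alpha_i/\alpha_1$ is an eigenvalue of an element of $P$. Compare the coefficients of $wj$ and $\pm w$ modulo the Sylow $5$-subgroup of $F^\times$. The multisets $\{\alpha_1,\alpha_1,c^r\alpha_1\}$ and $\pm\{1,1,c\}$ agree, so $c^{r-1}$ is a $5$-element. But its order is $15$, $40$ or $400$. Hence $w$ is even.

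Otherwise $D$ is extra-special of order $5^{1+2m}$, and $W=S\otimes_FN$ with $S$ a simple $FD$-module of dimension $d=5^m$. The group $J$ preserves this decomposition, and it acts on the projective space of $S$ through its action on $D$. The elements inducing $u\mapsto u^r$ on $F$ give at most $5^{2m}|T|$ automorphisms of $D$, for a solvable subgroup $T$ of $\Sp(2m,5)$. This number is at most $600$ if $m=1$ and at most $5^{2m^2+3m}$ in general, so it is less than $2^{3d-4}$.

Each of these elements fixes fewer than $r^d$ projective points. Indeed, the eigenvalue at a fixed point can be normalized to one of $r-1$ values, and the eigenvectors for each value form an $\F_r$-space of dimension at most $d$. There are more than $r^{4d-4}$ points, so some point $Fs$ is fixed by none of them. Any non-zero vector $s\otimes n$ is then even.
\end{proof}

\section{Technical results for \cut{} groups}\label{S3}

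\begin{lemma}\label{Basic}
Let $G$ be a \cut{} group.
\begin{enumerate}
\item If $y$ is a non-real $3$-element of $G$, then every $3'$-element of $\C_G(y)$ is rational in $\C_G(y)$.
\item The $5$-elements of $G$ are rational. If $P$ is a normal Sylow $5$-subgroup, then every quotient of $P$ has elementary abelian center.
\item Suppose that $G$ is solvable. Then each irreducible Brauer character has its values in an imaginary quadratic field. The same holds for the Brauer character of a simple $\F_rG$-module $V$, and $\End_G(V)$ has order $r$ or $r^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x\in\C_G(y)$ is a $3'$-element and $k$ is coprime to $|x|$, then $x^ky$ is conjugate to $xy$ or to $x^{-1}y^{-1}$. The second option would make $y$ real.

(2) If $x$ is a $5$-element, then $x$ is conjugate to $x^2$ or $x^{-2}$, and both $2$ and $-2$ are primitive roots modulo $|x|$. The automorphism $x\mapsto x^6$ has $5$-power order, so it is induced by an element of $P$. Thus $x^5\in[x,P]$.

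(3) The first assertion follows from the Fong--Swan theorem. The Brauer character of $V$ is a sum of $[\End_G(V):\F_r]$ distinct Galois conjugates of an irreducible Brauer character, which gives the rest.
\end{proof}

\begin{lemma}\label{Quotients}
Let $G$ be a \cut{} group with a central $3$-factor and let $N\trianglelefteq G$. Then $G/N$ has a central $3$-factor, or all its $3'$-elements are rational. In particular, $C_4$ is not a quotient of $G$.
\end{lemma}

\begin{proof}
Let $G_1/G_0$ be a central $3$-factor. If $G_1\cap N\le G_0$, then $G_1N/G_0N$ gives one in $G/N$. Otherwise a Sylow $3$-subgroup $R$ of $G_1\cap N$ is not contained in $G_0$. By the Frattini argument, each $3'$-element of $G/N$ is the image of a $3'$-element $x\in\N_G(R)$. By coprime action, $x$ centralizes an element of $R\setminus G_0$. So $x$ is rational by Lemma~\ref{Basic}(1).
\end{proof}

\begin{lemma}\label{Stabilizers}
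Let $G=M\rtimes X$ be \cut, with $M$ an elementary abelian $r$-group and $r\ne5$. Write $V=\Irr(M)$ additively and let $v\in V$.
\begin{enumerate}
\item If $A\trianglelefteq X$ and $|A_v|=5$, then some $t\in X$ with $vt=\pm v$ induces an automorphism of order $4$ on $A_v$.
\item If $r=2$, then $X_v$ is \cut. If moreover all $3'$-elements of $G$ are rational, then all $3'$-elements of $X_v$ are rational in $X_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $v$ to a linear character $\hat v$ of $MX_v$ that is trivial on $X_v$. By Clifford theory, $\psi\mapsto(\hat v\psi)^G$ is an injection $\Irr(X_v)\to\Irr(G)$.

(1) Take $\psi$ over a non-trivial $\eta\in\Irr(A_v)$. As $G$ is \cut, the pair $(v,\psi^\sigma)$ is $X$-conjugate to $(v,\psi)$ or $(-v,\overline\psi)$. So $\eta^2$ is conjugate to $\eta^{\pm1}$ under the stabilizer of $\{\pm v\}$.

(2) Now $\hat v$ is rational, so the injection commutes with Galois automorphisms. This proves the first assertion. The same argument with $3$-Brauer characters proves the second.
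\end{proof}

Let $X$ be a solvable \cut{} group with a normal Sylow $5$-subgroup $P\neq1$, and let $V$ be a faithful simple $\F_rX$-module, where $r\in\{2,3,7\}$. Let $W$ be a homogeneous component of $V_P$ and $J$ its stabilizer. The center of $P/\C_P(W)$ is cyclic and non-trivial, so it has order $5$ by Lemma~\ref{Basic}(2). Thus the terminology introduced before Lemma~\ref{Nonabelian} applies.

\begin{lemma}\label{Even}
If $W$ has no even vector, then $r=2$, $|W|=16$ and $P$ is elementary abelian.
\end{lemma}

\begin{proof}
By Lemma~\ref{Nonabelian}, $\overline P=Z_0$. As the components of $V_P$ are conjugate, $P$ is elementary abelian. Write $J=P\rtimes J_0$ and let $C=\C_{J_0}(Z_0)$. Fix $t\in J_0$ inducing $u\mapsto u^r$ on $F$. Every $j$ as in \eqref{Frob} lies in $tCP$, and $P$ acts on $W$ by the scalars in $Z_0$.

Suppose that $\End_X(V)$ has order $r^2$. Then $W$ is a module for $F\otimes\End_X(V)\cong F\times F$, and odd elements exchange the two corresponding summands of $W$. A non-zero vector in either summand is even, contrary to hypothesis.

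So $V$ is absolutely simple. Its Brauer character $\chi$ is induced from a Clifford correspondent $\eta\psi$ of $PC$, afforded by the $F$-space $W$, where $\eta\in\Irr(P)$ and $\psi$ is an irreducible Brauer character of $C$. Since $\sigma^2$ fixes $\chi$, the character $\eta^{-1}\psi$ is conjugate to $\eta\psi$. Hence the correspondent of $\overline\chi$ over $\eta$ is $\eta\overline\psi$. By Lemma~\ref{Basic}(3), the only Galois conjugates of $\psi$ are $\psi$ and $\overline\psi$. In particular, the Frobenius twist of $\psi$ is $\psi$ or $\overline\psi$. Accordingly $W=F\otimes_kN$ for an absolutely simple $kC$-module $N$, where either $k=\F_r$, or $k=\F_{r^2}$ and $N$ has a non-degenerate invariant Hermitian form. The simple $kC$-submodules of $W$ are the $uN$ with $u\in F^\times$. Thus there are $\alpha\in F^\times$ and a semilinear map $t_0$ of $N$ such that
\[(un)t=\alpha u^r(nt_0)\qquad(u\in F,\ n\in N).\]

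Suppose that $k=\F_r$. A non-zero vector $un$ determines $u$ modulo $k^\times$, so \eqref{Frob} gives $\alpha u^{r-1}\in Z_0k^\times$ for every $u\in F^\times$. Hence $[F^\times:Z_0k^\times]$ divides $r-1$. This is false, as the index is $3$, $8$, $80$ for $r=2,3,7$.

So $k=\F_{r^2}$. The Hermitian form is unique up to $\F_r^\times$ and the norm $k\to\F_r$ is onto. Hence we may choose $\alpha$ so that $t_0$ preserves the lengths of vectors. Let $U\le k^\times$ be the subgroup of order $r+1$. A vector $un$ with $n$ of length $1$ determines $u$ modulo $U$, and $-1\in U$. As before, $[F^\times:Z_0U]$ divides $r-1$. The index is $4$ for $r=3$ and $60$ for $r=7$, so $r=2$.

Finally, suppose that $\dim N\ge2$. Let $w=u_1n_1+u_2n_2$, where $n_1,n_2$ are orthonormal and $u_1,u_2$ is a $k$-basis of $F$. The tensor $w$ determines the plane $\GEN{n_1,n_2}$, whose only non-isotropic points over $\F_4$ are $kn_1$ and $kn_2$. So an element $j$ satisfying \eqref{Frob} preserves the subset $\{u_1k^\times,u_2k^\times\}$ of $F^\times/k^\times\cong C_5$. But $j$ acts on this group as $u\mapsto\alpha'u^2$, with cycles of lengths $1$ and $4$. This contradiction gives $\dim N=1$.
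\end{proof}

\section{The prime 7}\label{S4}

In this section we prove Theorem~\ref{C}(1). Passing to a quotient, we may assume that $G=V\rtimes H$, where $V$ is a minimal normal $7$-subgroup and $H$ is a $7'$-group. Then $H$ is a $\{2,3,5\}$-group \cite{Bac18}. Each $v\in V$ is conjugate to $\pm2v$, hence to $4v$, and hence to $16v=2v$.

By Lemma~\ref{Basic}(3), there is a Galois automorphism $\tau$ that fixes the Brauer character of $V$ and maps $\sqrt2$ to $-\sqrt2$. Choose $J\le H$ minimal such that $V=W^H$ for an $\F_7J$-module $W$ whose Brauer character is fixed by $\tau$. Let $\Gamma\le\GL(W)$ be generated by $Z$ and the image of $J$. By Lemma~\ref{Induced}, it is enough to show that $\Gamma$ is good. If $W$ is quasi-primitive for $J$, then it is so for $\Gamma$, and Lemma~\ref{Primitive} applies.

Suppose then that $W_N$ has homogeneous components $W_1,\dots,W_s$, with $s\ge2$, for some $N\trianglelefteq J$. The automorphism $\tau$ permutes their isomorphism types and commutes with the action of $J$. The sum of the components in one $\GEN{\tau}$-orbit induces $W$ from its stabilizer, and its character is fixed by $\tau$. By the minimality of $J$, there is only one orbit. Hence all the $W_i$ have the same stabilizer $J_1$, and we can number them so that $\tau$ takes the character of the $J_1$-module $W_i$ to that of $W_{i+1}$.

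Let $\tau$ raise the cube roots of unity to the power $\epsilon=\pm1$. Let $z\in Z$ act on $W_1$ as $z$ and on $W_2$ as $z^\epsilon$. These two modules for the $7'$-group $J_1\times Z$ have Galois conjugate characters, so each subgroup has equally many fixed points in both. They are therefore isomorphic as permutation sets. That is, there is a bijection $\beta:W_1\to W_2$ with
\[\beta(uh)=\beta(u)h,\qquad\beta(zu)=z^\epsilon\beta(u)\qquad(h\in J_1,\ z\in Z).\]

By Theorem~\ref{Base}, there are non-zero $u,u'\in W_1$ with trivial common stabilizer in the group induced by $J_1\times Z$ on $W_1$. Put $w=u+\beta(u')$, and suppose that $\Gamma_w$ has an element of order $3$. This element stabilizes $W_1$ and $W_2$, so it is $z^{-1}h$ with $z\in Z$ and $h\in J_1$, and
\[uh=zu,\qquad u'h=z^\epsilon u'.\]
If $z^\epsilon=z$, then $h$ acts as the scalar $z$ on $W_1$, hence on every $W_i$, and our element is trivial. So, inverting it if necessary, we have $uh=2u$ and $u'h=4u'$.

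Now replace $u'$ by $u+u'$. If the new stabilizer again has an element of order $3$, we obtain $h'\in J_1$ with $uh'=2u$ and $(u+u')h'=4(u+u')$. Then $h^{-1}h'$ is a non-trivial transvection of the plane $\GEN{u,u'}$, which is impossible in a $7'$-group. So one of the two stabilizers is a $3'$-group, and $\Gamma$ is good. This proves Theorem~\ref{C}(1).

\section{The prime 5}\label{S5}

In this section we prove Theorem~\ref{C}(2). Suppose that it is false, and let $G$ be a smallest quotient of a counterexample in which the Sylow $5$-subgroups are not normal. By Lemma~\ref{Quotients}, $C_4$ is not a quotient of $G$, and either $G$ has a central $3$-factor or all its $3'$-elements are rational.

The groups with a normal Sylow $5$-subgroup form a saturated formation. Hence $G=M\rtimes X$, where $M$ is a self-centralizing minimal normal $r$-subgroup with $r\in\{2,3,7\}$, and $X$ has a normal Sylow $5$-subgroup $P\ne1$. Let $V=\Irr(M)$, a faithful simple $\F_rX$-module. As $C_4$ is not a quotient of $X$,
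\begin{equation}\label{Det}
\text{every element of $X$ has determinant $\pm1$ on every $\F_5X$-module.}
\end{equation}

\begin{fact}\label{F1}
$r=2$, $P$ is elementary abelian, and the homogeneous components of $V_P$ have order $16$.
\end{fact}

\begin{proof}
Otherwise, by Lemma~\ref{Even}, a component $W$ has an even vector $w$. The group $A=Z(P)$ is elementary abelian, say of dimension $n$, and it induces $Z_0$ on $W$. Choose $\ell\in A^*$ with kernel $\C_A(W)$. The conjugates of $\ell$ span $A^*$, because $V$ is faithful. Take $h_1,\dots,h_{n-1}\in X$ such that the $\ell h_i$ are linearly independent, and put $v=\sum_iwh_i$. The summands lie in different components, so $A_v=\bigcap_i\ker(\ell h_i)$ has order $5$.

Let $t$ be as in Lemma~\ref{Stabilizers}(1). It permutes the $wh_i$ up to sign. If $wh_it=\pm wh_k$, then $h_ith_k^{-1}$ stabilizes $W$ and is not odd, so $\ell h_it=\pm\ell h_k$. Hence $t$ has determinant $\pm1$ on $A/A_v$ and determinant $\pm2$ on $A$, against \eqref{Det}.
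\end{proof}

Write $V=\bigoplus_{\omega\in\Omega}W_\omega$ for the decomposition into homogeneous components. Each $W_\omega$ is a line over $\F_{16}$, on which its stabilizer acts semilinearly. Let $L_\omega\le P^*$ be the line of functionals vanishing on $\C_P(W_\omega)$. The lines $L_\omega$ are distinct and span $P^*$. The \emph{support} of $v\in V$ is the set of indices where its component is non-zero, and $P_v$ is the annihilator of the corresponding lines.

\begin{fact}\label{F2}
There is $g\in X$ with $g^3=1$ such that, for every $v\in\C_V(g)$:
\begin{enumerate}
\item the $3'$-elements of $\C_{X_v}(g)$ are rational in $\C_{X_v}(g)$;
\item if $g\ne1$, then $X_v$ has a central $3$-factor.
\end{enumerate}
\end{fact}

\begin{proof}
If all $3'$-elements of $G$ are rational, take $g=1$ and use Lemma~\ref{Stabilizers}(2). Otherwise $X$ has a central $3$-factor, and we take $g\in X_1\setminus X_0$ as in Lemma~\ref{Hall}(2). Then $(X_v\cap X_1)/(X_v\cap X_0)$ is a central $3$-factor of $X_v$. As $X_v$ is \cut{} and $g$ is not real, Lemma~\ref{Basic}(1) gives (1).
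\end{proof}

\begin{fact}\label{F3}
Every $\GEN{g}$-orbit in $\Omega$ is the support of a vector fixed by $g$.
\end{fact}

\begin{proof}
For an orbit of length $3$, take a vector $w+wg+wg^2$. If $g$ fixes $\omega$, then it acts on $W_\omega$ as a scalar, and we must show that this scalar is $1$. Let $\mu_\omega$ be the corresponding complex cube root of unity, and let $\eta_\omega\in\Irr(P)$ be afforded by the $\F_{16}$-line $W_\omega$. For $x\in\C_P(g)$, the Brauer character $\chi$ of $V$ satisfies
\[\chi(xg)=\sum_{\omega g=\omega}\ \sum_{i=0}^3\mu_\omega^{2^i}\,\eta_\omega^{2^i}(x).\]
The characters $\eta_\omega^{2^i}$ in this sum are distinct and $g$-invariant, so their restrictions to $\C_P(g)$ are distinct. By Fact~\ref{F2}(1) with $v=0$, we have $\chi(x^2g)=\chi(xg)$ for all $x\in\C_P(g)$. Linear independence of characters gives $\mu_\omega=\mu_\omega^2$.
\end{proof}

\begin{fact}\label{F4}
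$\C_P(g)=1$. In particular, $g\neq1$.
\end{fact}

\begin{proof}
Suppose that $\C_P(g)$ has dimension $m\ge1$. The lines $L_\omega$ in one $\GEN{g}$-orbit have the same restriction to $\C_P(g)$, and all these restrictions span $\C_P(g)^*$. Choose $m-1$ orbits with independent non-zero restrictions, and let $v\in\C_V(g)$ have their union as support. Then $P_v\cap\C_P(g)$ is a normal subgroup of order $5$ of $\C_{X_v}(g)$. By Fact~\ref{F2}(1) its generators are rational, so $\C_{X_v}(g)$ maps onto $C_4$. A $2$-element mapping to a generator of $C_4$ is not rational in $\C_{X_v}(g)$, which contradicts Fact~\ref{F2}(1).
\end{proof}

Thus $1+g+g^2$ annihilates $P^*$. Every $\GEN{g}$-orbit in $\Omega$ has length $3$, and its three lines span a simple $\GEN{g}$-submodule of dimension $2$. So $P^*$ is the direct sum of some of these planes. Omit one plane from such a sum, and let $\Delta\subseteq\Omega$ be the union of the orbits chosen for the others. Fix $v\in\C_V(g)$ with support $\Delta$, and put
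\[Y=X_v,\qquad B=P_v,\qquad N=\C_Y(B),\qquad T=\{\omega\in\Omega:\C_B(W_\omega)\ne B\}.\]
Then $Y$ is \cut, $B\cong C_5^2$ is its normal Sylow $5$-subgroup, and $T$ is not empty.

\begin{fact}\label{F5}
$Y/N$ is a subgroup of $\SL(B)$ isomorphic to $\SL(2,3)$.
\end{fact}

\begin{proof}
By Fact~\ref{F2}(2) and Lemma~\ref{Quotients}, $C_4$ is not a quotient of $Y$. So $Y/N$ is a $5'$-subgroup of $C_4\circ\SL(2,5)$, the group of matrices of determinant $\pm1$. It contains $gN$, of order $3$, and an element of order $4$ by Lemma~\ref{Basic}(2). Its projective image is $C_3$, $S_3$ or $A_4$. In the first two cases $Y/N$ has a normal Sylow $3$-subgroup with abelian quotient, so it maps onto $C_4$, a contradiction. Hence $Y/N$ is $\SL(2,3)$ or $C_4\circ\SL(2,3)$. The latter is not \cut, by Lemma~\ref{Basic}(1).
\end{proof}

\begin{fact}\label{F6}
The subgroups $\C_B(W_\omega)$, with $\omega\in T$, are distinct. Hence $N$ fixes every $\omega\in T$.
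\end{fact}

\begin{proof}
Suppose that $\omega\ne\omega'$ give the same subgroup. Let $S=\Delta\cup\{\omega,\omega'\}$, so that $U=\sum_{\alpha\in S}L_\alpha$ is a hyperplane of $P^*$. Write the stabilizer of $S$ in $X$ as $P\rtimes H$. We have an exact sequence of $H$-modules
\[0\longrightarrow R\longrightarrow L=\bigoplus_{\alpha\in S}L_\alpha\longrightarrow U\longrightarrow0.\]
Put $\varepsilon(h)=\det(h|_U)^2\in\{\pm1\}$. We will find a vector with support $S$ whose stabilizer lies in $P\ker\varepsilon$.

Each orbit in $\Delta$ is the support of a line of $R$. These lines are independent and span a hyperplane $R_\Delta$ of $R$, and every element of $R\setminus R_\Delta$ is non-zero at both $\omega$ and $\omega'$. Start with such an element and add a suitable vector from each of those lines; in each line at most three of the five vectors produce a zero coordinate. We obtain $\rho\in R$ with all coordinates non-zero.

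Let $h\in H_\rho$. Then $h$ permutes the coordinates of $\rho$, which form a basis of $L$, so $\det(h|_L)=\pm1$. Let $R_0$ be the span of the lines of $R$ whose supports have size $3$. At most one of these lines lies outside $R_\Delta$, since two would yield a non-zero element of $R_\Delta$ with support of size at most $2$. So these lines are independent, and $h$ permutes them. If a power of $h$ stabilizes one of them, then it permutes the three basis vectors in its support, and so it acts on that line as $\pm1$. Thus $\det(h|_{R_0})=\pm1$. Moreover $R=R_0+\GEN{\rho}$, so $h$ is trivial on $R/R_0$. It follows that $\varepsilon(h)=1$.

Hence $\varepsilon$ is a constituent of the permutation character of $H$ on $R$. This equals the permutation character on $R^*$, so some point of $R^*$ has its stabilizer in $\ker\varepsilon$.

Now consider the vectors of $V$ with support $S$, modulo multiplication of each component by $\F_4^\times$. The group $L^*=\prod_{\alpha\in S}P/\C_P(W_\alpha)$ acts regularly on this set, so the $P$-orbits form an affine space over $R^*$. The $5'$-group $H$ fixes a point of this affine space, which is therefore isomorphic to $R^*$ as an $H$-set. This gives $u\in V$ with support $S$ and $X_u\le P\ker\varepsilon$.

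So $X_u$ acts with determinants $\pm1$ on $P/P_u\cong U^*$. As $|P_u|=5$, Lemma~\ref{Stabilizers}(1) provides $t\in X_u$ with determinant $\pm2$ on $P$, against \eqref{Det}.
\end{proof}

\begin{fact}\label{F7}
Some non-trivial $\mu\in\Hom(N,C_3)$ is inverted by an element of order $4$ of $Y/N$.
\end{fact}

\begin{proof}
Fix $\omega\in T$ and let $0\ne w\in W_\omega$. Then $P_{v+w}=B_w$ has order $5$, so some $t\in X_{v+w}$ acts on it with order $4$. Among the lines indexed by $\Delta\cup\{\omega\}$, only $L_\omega$ lies outside the span of the others. Hence $t$ fixes $\omega$, $w$ and $v$. By Fact~\ref{F5}, $t$ also acts with order $4$ on $B/B_w$, so it is odd on $W_\omega$.

The stabilizer $Y_\omega$ permutes the three $B$-orbits in $W_\omega\setminus\{0\}$. Odd elements act as transpositions and the other elements as even permutations. We have just seen that each of the three points is fixed by a transposition, so $Y_\omega$ induces $S_3$. By Facts~\ref{F5} and~\ref{F6}, $N\le Y_\omega$ and $Y_\omega/N=\GEN{tN}\cong C_4$. Thus $N$ induces $C_3$, and the resulting homomorphism is inverted by $t$.
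\end{proof}

We can now reach a contradiction. Let $y\in Y/N$ have order $4$, and choose a non-trivial $\eta\in\Irr(B)$ with $\eta^y=\eta^2$. As $B$ is a central Sylow subgroup of $N$, we may view $\eta$ as a character of $N$ of order $5$. Let $\mu\in\Hom(N,C_3)$, also viewed as a linear character. The group $Y/N$ permutes the non-trivial characters of $B$ regularly, so $(\eta\mu)^Y$ is irreducible. Applying $\sigma$ and using that $Y$ is \cut, we see that $\eta^2\mu$ is conjugate to $(\eta\mu)^{\pm1}$, necessarily by $y^{\pm1}$. Hence $\mu^y=\mu^{\pm1}$ for every $\mu$, and so $y$ acts as a scalar on the $\F_3$-space $\Hom(N,C_3)$.

The elements of order $4$ of $\SL(2,3)$ are conjugate, so they all act as the same scalar $\pm1$. One of them is the product of two others, so the scalar is $1$. This contradicts Fact~\ref{F7}, and completes the proof of Theorems~\ref{C} and~\ref{A}.

\section{Embeddings and examples}\label{S6}

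For $m\in\{4,6\}$, let $\mathcal C_m$ be the class of solvable groups in which every element $x$ is conjugate to $x^k$ whenever $k\equiv1\pmod m$ and $k$ is coprime to $|x|$. These groups are \cut, because the only units modulo $m$ are $\pm1$. Both classes contain the direct powers of the rational group $\MM$. The next lemma is a form of the wreath product construction of \cite{BCJM,Bac19}.

\begin{lemma}\label{Wreath}
If $Y\in\mathcal C_m$ and $p$ is a prime with $p-1$ dividing $m$, then $Y\wr\AGL(1,p)\in\mathcal C_m$, where $\AGL(1,p)$ acts on $p$ points.
\end{lemma}

\begin{proof}
Let $y$ be an element with image $x\in\AGL(1,p)$, and let $k\equiv1\pmod m$ be coprime to $|y|$. Either $x$ is a $p$-cycle or $x^k=x$. In both cases some $t\in\AGL(1,p)$ satisfies $x^t=x^k$ and stabilizes every orbit of $\GEN{x}$. On each orbit, the cycle product of $y^k$ is the $k$-th power of that of $y$, so the two are conjugate in $Y$. Hence $y^t$ and $y^k$ have the same image and conjugate cycle products. They are therefore conjugate under the base group.
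\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The condition is necessary by \cite{Bac18} and Theorem~\ref{A}. For the converse, recall that a group with a normal subgroup $X_0$ of prime index $p$ embeds in $X_0\wr C_p$. We apply this and Lemma~\ref{Wreath} along a composition series. Starting from the trivial group, every solvable $\{2,3,5\}$-group embeds in a member of $\mathcal C_4$. If $X/O_5(X)$ is a $\{2,3,7\}$-group, we start from an embedding of $O_5(X)$ in a direct power of $\MM$, and find that $X$ embeds in a member of $\mathcal C_6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $B$ be the permutation module of $\AGL(1,p)$ over $\F_p$, and put
\[G=B\rtimes(\AGL(1,p)\times\F_p^\times),\]
where $\F_p^\times$ acts by scalars. This is the normalizer of a Sylow $p$-subgroup $C_p\wr C_p$ of $S_{p^2}$. We show that $G\in\mathcal C_{p-1}$. Let $y=sb$ with $s=(x,c)$ and $b\in B$, and let $k\equiv1\pmod{p-1}$ be coprime to $|y|$. We may assume that $p\nmid k$.

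If $s$ is a $p'$-element, then $s^k=s$, and after conjugating by $B$ we may assume that $b\in\C_B(s)$. The scalar $k$ then conjugates $y$ to $y^k$.

Otherwise $x$ is a non-trivial translation. Let $t$ be the product of the scalar $k$ and a dilation conjugating $x$ to $x^k$. Both $y^t$ and $y^k$ lie in $s^kB$. If $c\ne1$, then $s^k$ has no fixed points on $B\setminus\{0\}$, so this coset is a single $B$-class. If $c=1$, then $[B,s^k]$ is the subspace of vectors with coordinate sum $0$, so the $B$-class of $s^kb'$ is determined by the coordinate sum of $b'$. For both $y^t$ and $y^k$, this sum is $k$ times that of $b$. In all cases $y$ is conjugate to $y^k$.
\end{proof}

\end{document}
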